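\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[hcentering,vcentering,hscale=0.7,vscale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddd}{\mathrm{d}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Area}{Area}

\title[Two vortices in a convex domain]{Two vortices in a convex domain:\\ global sections at every energy}
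\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider two point vortices of the same sign in a convex planar domain. The hyperbolic geodesic which joins them has a direction at each of its ends, and we show that a weighted mean of these two directions increases along every solution. It follows that, in any bounded convex domain, for any positive intensities and at any energy, the flow has a disc-like global surface of section, as well as a Birkhoff annulus. The binding of the annulus is a Hopf link, made of a periodic orbit and of the circle of collisions on the boundary. All these energy levels are of contact type. No assumption of smallness, genericity or smoothness is needed. This answers, for convex domains and vortices of the same sign, two questions of Fejoz and Wang, who had obtained sections at high energy. For opposite signs, and contrary to what they expected, contact type fails on an open set of simply connected domains.
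\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

One point vortex in a planar domain moves along the level curves of the Robin function. Two vortices already form a Hamiltonian system with two degrees of freedom and, in general, no symmetry. What is known of their motion comes mostly from limiting regimes, in which the vortices are close to each other or to the boundary; see \cite{BG,BS} for periodic solutions, and the article of Fejoz and Wang~\cite{FW} for a systematic study. Since Poincar\'e and Birkhoff, the way to describe such a system globally has been to find a surface of section, which reduces a whole energy level to an area-preserving map. We carry out this reduction for all convex domains and all energies.

Let $D\subsetneq\C$ be a simply connected domain, $g(z,\zeta)=-\log|z-\zeta|+h(z,\zeta)$ its Green function, $r(z)=h(z,z)$ its Robin function and $q=e^r$ its conformal radius. On $C_2(D)=\{(z_1,z_2)\in D^2,\ z_1\ne z_2\}$, vortices of intensities $\gamma_1,\gamma_2\neq0$ obey the equations $\gamma_j\dot z_j=-2i\,\partial_{\bar z_j}H$, that is, $\iota_{X_H}\omega=\ddd H$, where
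\[
  H=\gamma_1\gamma_2\,g(z_1,z_2)+\tfrac12\gamma_1^2\,r(z_1)+\tfrac12\gamma_2^2\,r(z_2),
  \qquad \omega=\sum_j\gamma_j\,\ddd x_j\wedge\ddd y_j .
\]
Put $\Gamma=\gamma_1+\gamma_2$ and $\Sig_E=H^{-1}(E)$. Let $\mathsf E$ be the Euler vector field of $\C^2$ and $\lambda_0=\frac12\iota_{\mathsf E}\omega$. The \emph{action} of a periodic orbit is the integral of $\lambda_0$ along it. A regular level is \emph{of contact type} if the restriction of $\omega$ to it has a primitive $\lambda$ such that $\lambda(X_H)$ vanishes nowhere. When $D$ is bounded, the levels are compact if $\gamma_1\gamma_2<0$. If $\gamma_1\gamma_2>0$ they are not, and they accumulate on the set of collisions on the boundary,
\[
  K=\{(p,p),\ p\in\partial D\}.
\]

Fejoz and Wang ask for which domains and intensities the levels are of contact type \cite[question~4.10]{FW}. They also ask whether, for a generic domain, every regular level has a global surface of section, and in particular a Birkhoff annulus \cite[question~4.14]{FW}; the latter question motivates much of their work. For positive intensities they prove contact type at high energy, and at all energies in nearly round domains. They construct sections at high energy, where the vortices form a tight pair. At lower energies the vortices undergo close encounters which are not perturbative, and the angle $\theta=\arg(z_1-z_2)$ need not be monotone, even in a disc \cite[remark~8.8]{FW}.

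\medskip\noindent\textbf{A monotone angle.} Consider the geodesic from $z_2$ to $z_1$ for the Poincar\'e metric of $D$. Its Euclidean directions at $z_1$ and at $z_2$ are
\[
  \alpha_1=\arg\bigl(-\nabla_{z_1}g\bigr),\qquad\alpha_2=\arg\bigl(\nabla_{z_2}g\bigr).
\]
Both differ from $\theta$ by real-valued functions (section~\ref{sec:convex}). So, for positive intensities, we may define a map $\Phi:C_2(D)\to\R/2\pi\Z$, homotopic to $\theta$, by
\[
  \Phi=\theta+\frac{\gamma_2(\alpha_1-\theta)+\gamma_1(\alpha_2-\theta)}{\Gamma}.
\]

\begin{maintheorem}[Monotone angle]
  \label{thm:A}
  If $D\subsetneq\C$ is convex and $\gamma_1,\gamma_2>0$, then $\dot\Phi:=\ddd\Phi(X_H)$ is positive everywhere on $C_2(D)$.
\end{maintheorem}

See section~\ref{sec:angle}. Among smooth bounded simply connected domains, this property characterizes the convex ones (remark~\ref{rem:converse}). The proof rests on the fact that, up to a positive factor and under one linear constraint, $\dot\Phi$ is a \emph{concave} function of the curvature measure of $\partial D$. This reduces the statement to sectors and strips, where it is an explicit inequality. Extreme point arguments are classical in geometric function theory \cite{BMW,Du}; we do not know of an earlier use of them, or of the angle $\Phi$, in vortex dynamics.

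\medskip\noindent\textbf{Global sections.} We call a surface a \emph{global section} of an invariant set if it is transverse to the flow and if, for some $T$, it meets every orbit segment of duration $T$ in that set.

\begin{maintheorem}[Every energy]
  \label{thm:B}
  Let $D$ be any bounded convex domain, $\gamma_1,\gamma_2>0$ and $E\in\R$.
  \begin{enumerate}
  \item The level $\Sig_E$ is regular and of contact type. Its closure $\Sig_E\cup K$ is a topological $3$-sphere, in which $K$ is unknotted.
  \item The flow on $\Sig_E$ is complete. Each level set of $\Phi$ in $\Sig_E$ is an open disc, bounded by $K$, and is a global section. The return map preserves an area form of total area $\Gamma\Area(D)$. It extends to a homeomorphism of the closed disc, equal to the identity on the boundary.
  \item There is a periodic orbit $P_E$, along which the vortices turn once around each other, such that $P_E\cup K$ is a Hopf link and is the binding of an open book with annular pages. Each page is a global section of $\Sig_E\setminus P_E$, and the return map preserves a finite area.
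  \item The action $\mathsf a$ of $P_E$ is positive. For every irreducible fraction $k/n$ with $0<k/n<\mathsf a/(\Gamma\Area(D))$, with at most one exception, there is a periodic orbit in $\Sig_E$ which winds $n$ times around $K$ and $k$ times around $P_E$.
  \end{enumerate}
\end{maintheorem}

See propositions~\ref{prop:star} and~\ref{prop:disc} for the first two items, and section~\ref{sec:annulus} for the other two. Negative intensities reduce to positive ones by reversing time. The third item is the Birkhoff annulus sought in~\cite{FW}, with the collision circle as the second binding component, as is already the case at high energy \cite[section~8]{FW}. In physical terms, the vortices turn around each other forever, and never go back by more than half a turn: on $\Sig_E$ there is $c>0$ such that
\begin{equation}
  \label{eq:winding}
  \theta(t')-\theta(t)\ \ge\ c\,(t'-t)-\pi\qquad(t\le t').
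\end{equation}

The first item is the easy one. It amounts to an inequality by which Grossi and Takahashi~\cite{GT} showed that $H$ has no critical point in a convex domain. The other items are of the kind which one usually derives from the theory of Hofer, Wysocki and Zehnder; see \cite{HWZ} for discs, \cite{HSW} for annuli bounded by Hopf links, and \cite{AFFHK,LS} for celestial mechanics. That route asks for a closed level and for bounds on Conley--Zehnder indices, neither of which is at hand here. Our disc is explicit, and the annulus is deduced from it by means of Le Calvez's transverse foliations.

\medskip\noindent\textbf{Beyond convex domains.} Convexity cannot simply be dropped: on an open set of dumbbell-shaped domains, some regular levels have no annular open book (remark~\ref{rem:dumbbell}). As for the compact levels of the opposite-sign problem, they are Stein fillable, and it is suggested in \cite[question~4.10]{FW} that they should be of contact type. This is not so.

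\begin{maintheorem}[Opposite signs]
  \label{thm:C}
  Let $\gamma_1\gamma_2<0$. There is a Jordan domain with real analytic boundary such that, for it and for every sufficiently close Jordan domain, there is an interval of regular energies $E$ for which $\Sig_E$ is not of contact type.
\end{maintheorem}

See section~\ref{sec:opposite}. The obstruction is a null-homologous periodic orbit of negative action, as for magnetic flows~\cite{CMP}. We do not decide contact type for opposite signs in convex domains, nor for equal signs in non-convex ones. Neither do we address sections of other topological types in general domains.

\medskip\noindent\textbf{Notations.} The symbols introduced so far keep their meaning throughout. The other ones are local to each section, except that section~\ref{sec:annulus} continues section~\ref{sec:disc}. We write $\D$ for the unit disc, $\T=\R/2\pi\Z$ and $\nabla^\perp=(\partial_y,-\partial_x)$.

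\medskip\noindent\textbf{Organization.} Section~\ref{sec:convex} collects the facts on conformal maps which we need, and section~\ref{sec:angle} proves theorem~\ref{thm:A}. Sections~\ref{sec:disc} and~\ref{sec:annulus} construct the disc and the annulus. Section~\ref{sec:opposite}, which does not depend on sections~\ref{sec:angle} to~\ref{sec:annulus}, proves theorem~\ref{thm:C}.

\section{Vortices and conformal maps}
\label{sec:convex}

Let $f:D\to\D$ be a Riemann map and $f_j=f(z_j)$. Then $g=\log\bigl|(1-f_1\bar f_2)/(f_1-f_2)\bigr|$ is a positive, decreasing function of the hyperbolic distance between $z_1$ and $z_2$, and
\[
  -2(z_1-z_2)\,\partial_{z_1}g=\frac{(z_1-z_2)\,f'(z_1)}{f_1-f_2}\cdot\frac{1-|f_2|^2}{1-f_1\bar f_2}.
\]
The right hand side is smooth and non-zero on $D\times D$, and equals $1$ on the diagonal. Since $D\times D$ is simply connected, its argument may be written $-\delta(z_1,z_2)$, where $\delta$ is a smooth real function vanishing on the diagonal. Thus
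\begin{equation}
  \label{eq:delta}
  \alpha_1=\theta+\delta(z_1,z_2),\qquad\alpha_2=\theta+\delta(z_2,z_1),\qquad
  \Gamma\,\ddd\Phi=\gamma_2\,\ddd\alpha_1+\gamma_1\,\ddd\alpha_2 .
\end{equation}

If $D$ is convex, a homothety of ratio $t\in(0,1)$ centred at a point $O\in D$ maps $D$ into itself. By the Schwarz--Pick lemma it does not increase hyperbolic distances, so it does not decrease $g$. Letting $t\to1$,
\begin{equation}
  \label{eq:pick}
  (z_1-O)\cdot\nabla_{z_1}g+(z_2-O)\cdot\nabla_{z_2}g\le0 .
\end{equation}
The choice $O=z_2$ gives $\cos\delta\ge0$. Hence $|\delta|\le\pi/2$ and $|\Phi-\theta|\le\pi/2$.

\medskip Let now $\Psi:\Omega\to D$ be conformal, $\Lambda=\log\Psi'$ and $z_j=\Psi(w_j)$. The Green function is conformally invariant, while
\begin{equation}
  \label{eq:transf}
  r^D(z_j)=r^\Omega(w_j)+\Ree\Lambda(w_j),\qquad \alpha_j^D=\alpha_j^\Omega+\Imm\Lambda(w_j).
\end{equation}
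So, if $v_j$ is the velocity which the $j$-th vortex would have in $\Omega$, the equations of motion in $D$ read
\begin{equation}
  \label{eq:motion}
  \dot w_j=e^{-2\Ree\Lambda(w_j)}\Bigl(v_j-\frac{i\gamma_j}{2}\,\overline{\Lambda'(w_j)}\Bigr).
\end{equation}

For $\Omega=\D$, the domain $D$ is convex if and only if $\Ree(1+w\Lambda')>0$ \cite[chap.~2]{Du}. By Herglotz's theorem, up to a similarity of $D$ this means that $\Lambda$ is equal to
\begin{equation}
  \label{eq:herglotz}
  \Lambda_\mu(w)=-2\int_{\partial\D}\log(1-\bar aw)\,\ddd\mu(a)
\end{equation}
for some probability measure $\mu$, which is the normalized curvature measure of $\partial D$.

\begin{lemma}[Sectors]
  \label{lem:sector}
  If $\mu$ is carried by two points, then, up to a similarity, $D$ is the conformal image of the strip $\{0<\Imm\zeta<\pi\}$ by a map of derivative $e^{\beta\zeta}$, with $0\le\beta\le1$. In particular $D$ is unbounded.
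\end{lemma}

\begin{proof}
  Let $\mu$ have masses $m\le1/2$ at $a$ and $1-m$ at $a'\neq a$. For a suitable constant $k$, the formula $e^\zeta=k(1-\bar aw)/(1-\bar a'w)$ maps $\D$ onto the strip. As $\ddd w/\ddd\zeta$ is proportional to $(1-\bar aw)(1-\bar a'w)$, the derivative $\ddd\Psi/\ddd\zeta$ is proportional to $e^{(1-2m)\zeta}$.
\end{proof}

The next lemma is due to Caffarelli and Friedman~\cite{CF}; see also Gustafsson~\cite{Gu}. We include a proof, since we assume no smoothness.

\begin{lemma}
  \label{lem:concave}
  If $D$ is bounded and convex, the Hessian of $r$ is negative definite.
\end{lemma}

\begin{proof}
  After a similarity we may work at $z=0=\Psi(0)$, with $\Lambda=\Lambda_\mu$. Let $m_k=\int\bar a^k\,\ddd\mu$. Then $\Lambda=2m_1w+m_2w^2+\cdots$ and $z=w+m_1w^2+\cdots$, so that
  \[
    r=\log(1-|w|^2)+\Ree\Lambda=-|z|^2+\Ree\bigl(2m_1z+(m_2-2m_1^2)z^2\bigr)+O(|z|^3).
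  \]
  Now $|m_2-m_1^2|=|\int(\bar a-m_1)^2\ddd\mu|\le1-|m_1|^2$. Equality would force $\mu$ to be carried by a line, hence by two points, which lemma~\ref{lem:sector} forbids. Therefore $|m_2-2m_1^2|<1$.
\end{proof}

\section{The monotone angle}
\label{sec:angle}

In this section $\gamma_1,\gamma_2>0$.

\begin{proposition}[Reduction to sectors]
  \label{prop:reduction}
  If theorem~\ref{thm:A} holds for the domains of lemma~\ref{lem:sector}, it holds for all convex domains.
\end{proposition}

\begin{proof}
  Fix $w_1\ne w_2$ in $\D$, and regard $\dot\Phi$ as a function of the measure $\mu$ of \eqref{eq:herglotz}. By \eqref{eq:delta} and \eqref{eq:transf},
  \[
    \Gamma\,\ddd\Phi=\Gamma\,\ddd\Phi^{\D}+\gamma_2\Imm\bigl(\Lambda'(w_1)\,\ddd w_1\bigr)+\gamma_1\Imm\bigl(\Lambda'(w_2)\,\ddd w_2\bigr).
  \]
  By \eqref{eq:motion}, the motion of the $j$-th vortex therefore contributes $e^{-2\Ree\Lambda(w_j)}Q_j$ to $\Gamma\dot\Phi$, where
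  \[
    Q_j=\ell_j\bigl(\Lambda'(w_j)\bigr)-\tfrac12\gamma_1\gamma_2\,|\Lambda'(w_j)|^2
  \]
  and $\ell_j$ is a real affine function which does not depend on $\mu$. Since $\Lambda_\mu$ is linear in $\mu$, each $Q_j$ is a concave function of $\mu$, continuous for the weak$^*$ topology. With $\tau(\mu)=\Ree\bigl(\Lambda_\mu(w_1)-\Lambda_\mu(w_2)\bigr)$, the sign of $\dot\Phi$ is that of
  \[
    Q=e^{-\tau}Q_1+e^{\tau}Q_2 .
  \]

  The function $\tau$ is linear and continuous. So the probability measures with a given value of $\tau$ form a compact convex set, on which $Q$ is concave and continuous. By Bauer's principle, the minimum of $Q$ on this set is attained at an extreme point $\mu_0$.

  Suppose that $\mu_0$ gives positive mass to three disjoint Borel sets. Some non-zero linear combination $\nu$ of its restrictions to these sets has zero mass and satisfies $\tau(\nu)=0$. Then $\mu_0\pm\eps\nu$ belongs to the convex set for small $\eps$, a contradiction. Hence $\mu_0$ is carried by two points, and the minimum is positive by hypothesis.
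\end{proof}

We now work in the strip of lemma~\ref{lem:sector}, with $\Lambda(\zeta)=\beta\zeta$. Let the vortices be at $\zeta_j=s_j+i\varphi_j$, and put
\begin{gather*}
  s=s_1-s_2,\qquad c=\cosh s,\qquad\sigma=\sinh s,\qquad t=e^{\beta s},\\
  x_j=\cos\varphi_j,\qquad y_j=\sin\varphi_j>0,\qquad p=x_1x_2,\\
  N=\bigl(c-\cos(\varphi_1-\varphi_2)\bigr)\bigl(c-\cos(\varphi_1+\varphi_2)\bigr)=c^2+1-2cp-y_1^2-y_2^2>0 .
\end{gather*}

\begin{lemma}
  \label{lem:formula}
  We have
  \begin{equation}
    \label{eq:quadratic}
    2Ne^{\beta(s_1+s_2)}\,\Gamma\dot\Phi=\gamma_1^2\,\frac{y_2}{ty_1}\,a_1+\gamma_1\gamma_2\,b+\gamma_2^2\,\frac{ty_1}{y_2}\,a_2,
  \end{equation}
  where
  \begin{align*}
    a_1&=c-p+y_1^2\bigl(2t^{2}(c-\beta\sigma)-(c+\beta\sigma)\bigr),\\
    a_2&=c-p+y_2^2\bigl(2t^{-2}(c+\beta\sigma)-(c-\beta\sigma)\bigr),\\
    b&=t^{-1}\bigl(x_1^2+2y_2^2-cp-\beta\sigma(c-p)-\beta^2N\bigr)+t\bigl(x_2^2+2y_1^2-cp+\beta\sigma(c-p)-\beta^2N\bigr).
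  \end{align*}
\end{lemma}

\begin{proof}
  Let $\xi_-=(\zeta_1-\zeta_2)/2$, $\xi_+=(\zeta_1-\bar\zeta_2)/2$, $u=\coth\xi_-$ and $v=\coth\xi_+$. In the strip, $g=\log|\sinh\xi_+/\sinh\xi_-|$ and the Robin function is $\log(2\sin\varphi)$. Moreover
  \[
    -4\,\partial_{\zeta_1}g=u-v=\frac{iy_2}{\sinh\xi_-\sinh\xi_+}.
  \]
  By \eqref{eq:transf}, up to additive constants,
  \[
    \alpha_1=\arg\sinh\xi_-+\arg\sinh\xi_++\beta\varphi_1,\qquad
    \alpha_2=\arg\sinh\xi_--\arg\sinh\xi_++\beta\varphi_2,
  \]
  and by \eqref{eq:motion},
  \[
    \dot\zeta_1=\tfrac12e^{-2\beta s_1}\bigl(\gamma_1(\cot\varphi_1-i\beta)+i\gamma_2\,\overline{(u-v)}\bigr).
  \]
  So the motion of the first vortex contributes to $\Gamma\dot\Phi$ the quantity
  \[
    \tfrac14e^{-2\beta s_1}\Imm\Bigl[\bigl(\gamma_2(u+v+2\beta)+\gamma_1(u-v)\bigr)\bigl(\gamma_1(\cot\varphi_1-i\beta)+i\gamma_2\,\overline{(u-v)}\bigr)\Bigr].
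  \]
  From $\coth\frac{s+i\phi}2=\frac{\sigma-i\sin\phi}{c-\cos\phi}$ one gets
  \begin{align*}
    N(u-v)&=2\sigma y_1y_2+2iy_2(cx_1-x_2), & N|u-v|^2&=4y_2^2,\\
    N(u+v)&=2\sigma(c-p)-2iy_1(cx_2-x_1), & N(|u|^2-|v|^2)&=4cy_1y_2 .
  \end{align*}
  Hence the contribution of the first vortex to the left hand side of \eqref{eq:quadratic} is $t^{-1}$ times
  \[
    \gamma_1^2\frac{y_2}{y_1}\bigl(c-p-(c+\beta\sigma)y_1^2\bigr)
    +\gamma_1\gamma_2\bigl(x_1^2+2y_2^2-cp-\beta\sigma(c-p)-\beta^2N\bigr)
    +2\gamma_2^2y_1y_2(c+\beta\sigma).
  \]
  That of the second vortex is obtained by exchanging the indices, which changes $(\sigma,t)$ into $(-\sigma,t^{-1})$. Adding the two gives \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}
  \label{lem:inequality}
  If $s\ge0$ and $0\le\beta\le1$, then $a_1>0$, $a_2>0$ and $b+2\min(a_1,a_2)>0$.
\end{lemma}

\begin{proof}
  Put $C=\cosh\beta s$ and $S=\sinh\beta s$, so that $t=C+S\geq1$.

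  \emph{The diagonal coefficients.} By concavity, $\tanh\beta s\ge\beta\tanh s$, which may be rewritten $t^2(c-\beta\sigma)\ge c+\beta\sigma$. Hence
  \begin{equation}
    \label{eq:a1}
    a_1\ge c-p>0 .
  \end{equation}
  Next,
  \[
    a_2=cx_2^2-x_1x_2+y_2^2\bigl(\beta\sigma+2t^{-2}(c+\beta\sigma)\bigr)
    \ge-|x_2|(1-|x_2|)+y_2^2\bigl(\beta s+2e^{-2\beta s}\bigr).
  \]
  This is positive, because $|x_2|(1-|x_2|)\le y_2^2/2$ and $x+2e^{-2x}>1/2$ for $x\ge0$.

  \emph{The mixed coefficient.} Let $U=1-C+\beta\sigma S-\beta^2(c-1)C$. This function of $s$ vanishes at $0$ and has derivative $\beta(1-\beta^2)(c-1)S$, so $U\ge0$. Replacing $x_j^2$ by $1-y_j^2$ and $N$ by its value, we obtain the identity
  \begin{multline*}
    \frac b2+c-p=(c-1)U+(1-p)\bigl(U+(1-\beta^2)(c+1)C\bigr)\\
    +y_1^2\Bigl(t-\frac1{2t}+\beta^2C\Bigr)+y_2^2\Bigl(\frac1t-\frac t2+\beta^2C\Bigr).
  \end{multline*}
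  The coefficient of $y_1^2$ is positive, and $1-p\ge(y_1^2+y_2^2)/2$. Therefore
  \begin{equation}
    \label{eq:M}
    \frac b2+c-p>My_2^2,\qquad M:=\frac{(1-\beta^2)(c-1)C}{2}+\frac3{2t}>0 .
  \end{equation}
  With \eqref{eq:a1}, this gives $b+2a_1>0$.

  \emph{Comparison with $a_2$.} We have $a_2=c-p-Ly_2^2$, where $L=c-\beta\sigma-2t^{-2}(c+\beta\sigma)$. By \eqref{eq:M}, it is enough to show that $M\ge L$. We use three inequalities, the first of which comes from the convexity of $\cosh$:
  \[
    \beta(c-1)\ge C-1,\qquad c-\beta\sigma=(1-\beta)c+\beta e^{-s}\le(1-\beta)c+\frac\beta t,\qquad c+\beta\sigma\ge(1-\beta)c .
  \]
  They yield
  \[
    M-L\ge(1-\beta)\Bigl[c\Bigl(\frac C2+\frac2{t^2}-1\Bigr)+\Bigl(\frac{C(C-2)}2+\frac3{2t}\Bigr)\Bigr]+\frac\beta{2t}.
  \]
  The first parenthesis equals $\bigl((t+1)(t-2)(t-3)+2\bigr)/(4t^2)$. It is positive, since $(t+1)(t-2)(3-t)\le1$ on $[2,3]$. The second one is positive too, since $t<2C$ and $C^2(2-C)\le32/27<3/2$. Hence $M>L$.
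\end{proof}

\begin{proof}[End of proof of theorem~\ref{thm:A}]
  By proposition~\ref{prop:reduction} we may assume that $D$ is as in lemma~\ref{lem:sector}. Exchanging the two vortices, together with their intensities, does not change $\ddd\Phi$, so we may also assume $s\ge0$. By lemma~\ref{lem:inequality}, the right hand side of \eqref{eq:quadratic} is at least $\gamma_1\gamma_2\bigl(b+2\sqrt{a_1a_2}\bigr)>0$.
\end{proof}

\begin{remark}[Converse]
  \label{rem:converse}
  Let $D$ be bounded, simply connected and smooth. Fix $z_2$, and let $z_1$ tend to $p\in\partial D$, at a distance $d$ from the boundary. Up to bounded terms, the motion reduces to a drift of $z_1$ along $\partial D$ at speed $\gamma_1/(2d)$. Along $\partial D$, the derivative of $\alpha_1$ is the curvature $k(p)$, and that of $\alpha_2$ is $2\pi$ times the Poisson kernel $\mathcal P(z_2,p)$. Thus
  \[
    \Gamma\dot\Phi=\frac{\gamma_1}{2d}\bigl(\gamma_2k(p)+2\pi\gamma_1\mathcal P(z_2,p)\bigr)+O(1).
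  \]
  If $k(p)<0$, this is negative for $z_2$ close to another boundary point and $d$ small.
\end{remark}

\section{Contact type and a disc of section}
\label{sec:disc}

In this section and the next one, $D$ is bounded and convex, $\gamma_1,\gamma_2>0$, and $\Sig=\Sig_E$ for a fixed $E\in\R$. Since $r\to-\infty$ at $\partial D$, lemma~\ref{lem:concave} shows that $r$ has a unique maximum point. We take it as the origin.

\begin{proposition}[Contact type]
  \label{prop:star}
  We have $\lambda_0(X_H)=-\frac12\mathsf EH>0$ on $C_2(D)$. Radial projection is a diffeomorphism from $\Sig$ onto the complement, in $S^3$, of the great circle $\{z_1=z_2\}$.
\end{proposition}

\begin{proof}
  By \eqref{eq:pick}, $\mathsf Eg\le0$. By lemma~\ref{lem:concave}, $z\cdot\nabla r(z)<0$ for $z\ne0$. As $z_1$ and $z_2$ are not both zero, $\mathsf EH<0$. Consider a ray of $\C^2$ which is not contained in the diagonal. Along it, $H$ tends to $+\infty$ at the origin. It tends to $-\infty$ when one of the vortices reaches $\partial D$, because $g$ does not increase. So the ray meets $\Sig$ once, transversally.
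\end{proof}

Let us describe the end of $\Sig$. We follow \cite[section~7]{FW}, with Koebe's theorems in place of the smoothness of $\partial D$. Put
\[
  Z=\frac{\gamma_1z_1+\gamma_2z_2}\Gamma\in D,\qquad z_1-z_2=\rho e^{i\theta},\qquad I=\frac{\gamma_1\gamma_2}{2\Gamma}\rho^2,
\]
so that $\lambda_0=\frac\Gamma2\Imm(\bar Z\,\ddd Z)+I\,\ddd\theta$. From now on $q$ stands for $q(Z)$.

\begin{lemma}[The end]
  \label{lem:end}
  The function $-r(Z)$ is proper on $\Sig$. For $q_0$ small, $\Sig\cap\{q<q_0\}$ is a graph $\rho=\rho(Z,\theta)$ over $\{q<q_0\}\times\T$. On this graph,
  \begin{gather}
    \label{eq:end1}
    \rho=O(q^2),\qquad\dot Z=\frac\Gamma2\nabla^\perp r(Z)+O(q),\qquad\dot\Phi=\frac\Gamma{\rho^2}\bigl(1+O(q)\bigr),\\
    \label{eq:end2}
    \partial_\theta\Phi=1+O(q),\qquad\nabla_Z\Phi=O(1),\qquad\nabla r(Z)=O(1/q).
  \end{gather}
\end{lemma}

\begin{proof}
  Let $\xi=\rho/q$. Along a sequence which leaves every compact subset of $\Sig$, we have $\min_jr(z_j)\to-\infty$: otherwise, along a subsequence, the vortices would stay away from $\partial D$ and, $g$ being then bounded, from each other. As $r$ is bounded above and $H=E$, it follows that $g\to+\infty$. So the hyperbolic distance between the vortices tends to $0$ and, by Koebe's distortion theorem, $\xi\to0$ and $q\to0$. In particular $-r(Z)$ is proper.

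  Write
  \[
    H=-\gamma_1\gamma_2\log\rho+\tfrac12\Gamma^2r(Z)+W .
  \]
  The function $W$ is smooth on $D\times D$ and vanishes on the diagonal. So does its differential. Indeed, on the diagonal, the gradient with respect to $z_j$ of the regular part of $H$ is $\frac12\gamma_j\Gamma\nabla r$, by the symmetry of $h$, and this is also the gradient of $\frac12\Gamma^2r(Z)$.

  The domains $(D-Z)/q$ contain the disc of radius $1/4$, and their normalized Riemann maps form a compact family. Hence, for $\xi$ less than some $\xi_0>0$, the derivatives of order $k\geq1$ of $h$, $r$ and $\delta$ are $O(q^{-k})$, uniformly with respect to $Z\in D$. By Taylor's formula, in the variables $(Z,\rho,\theta)$ and with $\chi=\Phi-\theta$,
  \[
    |W|+|\rho\partial_\rho W|+|\partial_\theta W|+q|\nabla_ZW|=O(\xi^2),\qquad
    |\rho\partial_\rho\chi|+|\partial_\theta\chi|+q|\nabla_Z\chi|=O(\xi).
  \]
  Decreasing $\xi_0$, we get $\rho\partial_\rho H\le-\gamma_1\gamma_2/2$ for $\xi\le\xi_0$. The equation $H=E$ reads
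  \[
    \xi=q^{\kappa-1}\,e^{(W-E)/(\gamma_1\gamma_2)},\qquad\kappa=\frac{\Gamma^2}{2\gamma_1\gamma_2}\ge2 .
  \]
  For $q$ small it has exactly one solution with $\xi\leq\xi_0$, and this solution satisfies $\xi=O(q)$, $\partial_\theta\log\rho=O(\xi^2)$ and $\nabla_Z\log\rho=O(1/q)$. This proves \eqref{eq:end2}. Finally, the equations of motion $\Gamma\dot Z=\nabla_Z^\perp H$, $\dot\theta=-\partial_IH$, $\dot I=\partial_\theta H$ give
  \[
    \dot Z=\frac\Gamma2\nabla^\perp r+O\Bigl(\frac{\xi^2}q\Bigr),\qquad
    \dot\theta=\frac\Gamma{\rho^2}\bigl(1+O(\xi^2)\bigr),\qquad\frac{\dot\rho}\rho=O\Bigl(\frac{\xi^2}{\rho^2}\Bigr).
  \]
  Thus $\dot\chi=O(\xi/\rho^2)$, and \eqref{eq:end1} follows.
\end{proof}

In particular the closure of $\Sig$ in $\C^2$ is $\Sig\cup K$. Radial projection is a continuous bijection from this compact set onto $S^3$, and it sends $K$ to a great circle. This completes the proof of the first item of theorem~\ref{thm:B}.

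By theorem~\ref{thm:A} and \eqref{eq:end1}, $\dot\Phi$ is bounded below on $\Sig$ by a positive constant. Since $|\Phi-\theta|\le\pi/2$, this implies \eqref{eq:winding}. We set
\[
  V=X_H/\dot\Phi,\qquad S=\Sig\cap\{\Phi=0\}.
\]

\begin{proposition}[The disc]
  \label{prop:disc}
  The fields $X_H$ and $V$ are complete on $\Sig$. The map $\Phi:\Sig\to\T$ is a fibration whose fibres are open discs, and the second item of theorem~\ref{thm:B} holds. Moreover, near the end,
  \begin{equation}
    \label{eq:positive-end}
    0<V(\arg Z)=O(q^3).
  \end{equation}
\end{proposition}

\begin{proof}
  \emph{Completeness.} Since $\nabla r\cdot\nabla^\perp r=0$, lemma~\ref{lem:end} shows that the derivative of the proper function $-r(Z)$ along $X_H$ is bounded. The same is then true along $V$. So both fields are complete.

  \emph{The fibres.} The flow $\phi^\tau$ of $V$ satisfies $\Phi\circ\phi^\tau=\Phi+\tau$. Hence $\Phi$ is a fibration, and its fibres are global sections, with return time at most $2\pi/\inf\dot\Phi$. By proposition~\ref{prop:star}, $\theta$ induces an isomorphism $\pi_1(\Sig)\to\Z$; so does $\Phi$, which is homotopic to $\theta$. The fibres are therefore connected and simply connected. They are not compact, so they are open discs.

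  \emph{The boundary.} By \eqref{eq:end2}, $(Z,\Phi)$ are coordinates near the end. In these coordinates $V=\partial_\Phi+O(q^3)$, by \eqref{eq:end1}. Thus the flow extends continuously to the torus $\partial D\times\T$, on which it rotates the second factor. The closure of $S$ in $\C^2$ is the closed disc $S\cup K$, and the return map $f=\phi^{2\pi}|_S$ extends by the identity of $K$. All the fibres are treated in the same way.

  \emph{The area.} The restriction of $\omega$ to $S$ is an area form by transversality, and $f$ preserves it. The level curves of $q$ in $D$ are convex, so their lengths are bounded. On $S$, near the end, $\ddd\theta=O(1)\,|\ddd Z|$ by \eqref{eq:end2}, and $I\to0$. So the integral of $\lambda_0$ along $S\cap\{q=\eps\}$, oriented by $\arg Z$, tends to $\Gamma\Area(D)$ as $\eps\to0$. By Stokes' formula, this is the area of $S$, and the orientation of $S$ by $\omega$ agrees near the end with that of the $Z$-plane.

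  \emph{The drift.} By \eqref{eq:end1} and the concavity of $r$,
  \[
    \Imm(\bar Z\dot Z)=-\frac\Gamma2\,Z\cdot\nabla r(Z)+O(q)\ge\frac\Gamma2\bigl(r(0)-r(Z)\bigr)+O(q),
  \]
  which is positive near the end. This gives \eqref{eq:positive-end}.
\end{proof}

\begin{remark}[Dumbbells]
  \label{rem:dumbbell}
  Let $D$ consist of two discs joined by a thin channel. As the channel shrinks, $H$ converges, locally uniformly with its derivatives on the product of the two discs, to a weighted sum of their Robin functions. So $H$ has a non-degenerate local maximum, and this persists under perturbations of $D$. Just below that maximum, the level $\Sig_E$ contains a small sphere, besides its non-compact part. Being disconnected, it carries no open book with annular pages.
\end{remark}

\section{A Birkhoff annulus}
\label{sec:annulus}

The map $f$ preserves the orientation and a finite area on the open disc $S$. By Brouwer's plane translation theorem, it has a fixed point. We will select a fixed point around which no orbit turns backwards on average.

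Let $x\in S$ be any fixed point, $P$ its orbit and $\mathsf a(P)$ the action of $P$, which is positive by proposition~\ref{prop:star}. As $P$ is a section of the plane bundle $\Phi:\Sig\to\T$, it is a core of the open solid torus $\Sig$. So $P\cup K$ is a Hopf link, and $\Sig\setminus P\cong\T^2\times\R$. Hence $\arg Z$ extends from a neighbourhood of the end to a smooth map
\[
  \psi:\Sig\setminus P\to\T .
\]
We choose it equal to $\arg v$ near $P$, where $(v,\Phi)\in\C\times\T$ are tubular coordinates with the appropriate framing, positively oriented on the fibres.

Compactify $\Sig\setminus P$ by adding two tori: $\partial D\times\T$ at the end, and $\{|v|=0\}$ in polar coordinates around $P$. The flow $\phi^\tau$ and the function $V\psi$ extend continuously, and they are smooth up to the second torus. The closure of $S\setminus\{x\}$ is a closed annulus, to which $f$ extends. The function
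\[
  \Delta_x=\int_0^{2\pi}(V\psi)\circ\phi^\tau\,\ddd\tau
\]
is the angular displacement of a lift of $f$ to the universal cover of this annulus. Let $J_x$ be the set of \emph{rotation numbers} $\frac1{2\pi}\int\Delta_x\,\ddd\nu$ of the invariant probability measures $\nu$. It is a compact interval. It contains $0$, since $\Delta_x$ vanishes on the outer boundary.

The next lemma is a form of the classical equality between action and mean linking number; see for instance~\cite{BB}.

\begin{lemma}
  \label{lem:action}
  The rotation number of the normalized area is $\mathsf a(P)/(\Gamma\Area(D))>0$.
\end{lemma}

\begin{proof}
  Orient $\Sig$ by $\ddd\Phi\wedge\omega$. Since $\iota_V\omega=0$ on $\Sig$, we have $\ddd\psi\wedge\omega=(V\psi)\,\ddd\Phi\wedge\omega$, so that
  \[
    \int_S\Delta_x\,\omega=\int_{\Sig\setminus P}\ddd\psi\wedge\omega=\int_{\Sig\setminus P}\ddd(\lambda_0\wedge\ddd\psi).
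  \]
  Apply Stokes' formula between the tori $\{|v|=0\}$ and $\{q=\eps\}$. The first torus contributes $2\pi\mathsf a(P)$. On the second one, $\psi$ is constant along the circles $\{Z=\mathrm{const}\}$, on which $\lambda_0=I\,\ddd\theta$. Its contribution is thus $O(\sup I)$, which tends to $0$.
\end{proof}

We will use two results on surface homeomorphisms. An \emph{identity isotopy} of a homeomorphism is an isotopy from the identity to it.

\begin{theorem}[Franks {\cite[corollary~2.4]{Fr}}]
  \label{thm:franks}
  Let a homeomorphism of the closed annulus be isotopic to the identity and preserve a finite measure of full support (so that it is chain transitive). Fix a lift. Every irreducible fraction $k/n$ lying between the rotation numbers of two invariant probability measures is the rotation number of a periodic point of period $n$.
\end{theorem}

Each boundary circle has a single rotation number. The periodic points with any other rotation number are thus interior.

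\begin{theorem}[B\'eguin--Crovisier--Le Roux {\cite[corollary~1.3]{BCL}}, Le Calvez \cite{LC1}]
  \label{thm:foliation}
  Let $f$ be a homeomorphism of the sphere $S^2$, with an identity isotopy fixing a closed set $F_0$ pointwise. There are a closed set $F\supset F_0$, an identity isotopy $\mathcal I$ of $f$ fixing $F$ pointwise, and an oriented topological foliation $\mathcal F$ of $S^2\setminus F$, such that:
  \begin{enumerate}
  \item the trajectories of any point outside $F_0$ under the two isotopies are homotopic in $S^2\setminus F_0$;
  \item the $\mathcal I$-trajectory of any point outside $F$ is homotopic in $S^2\setminus F$ to a path positively transverse to $\mathcal F$.
  \end{enumerate}
  All homotopies are relative to the endpoints.
\end{theorem}

\begin{proposition}[Choice of the binding]
  \label{prop:binding}
  There is a fixed point $x\in S$ such that $J_x\subset[0,+\infty)$.
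\end{proposition}

\begin{proof}
  \emph{The foliation.} Let $x_0\in S$ be any fixed point. On the sphere $S\cup\{\infty\}$, take an identity isotopy of $f$ which fixes $x_0$ and $\infty$ and whose angular displacement around $x_0$ is $\Delta_{x_0}$. Apply theorem~\ref{thm:foliation} with $F_0=\{x_0,\infty\}$. The function $\Delta_{x_0}$ vanishes on $F\setminus F_0$, and it is positive near $\infty$ by \eqref{eq:positive-end}. So $\infty$ is isolated in $F$.

  For $x\in F\setminus\{\infty\}$, the angular displacement of $\mathcal I$ around $x$ differs from $\Delta_x$ by a constant. This constant is zero. Indeed, the trajectories of points close to $\infty$ stay in a region where all the angles $\psi$ equal $\arg Z$, and there $\Delta_x=\Delta_{x_0}$. Consequently, a periodic point $y\notin F$ of period $n$ gives a positively transverse loop, whose winding number around $x$ is $n$ times the rotation number of $y$ around $x$. The points of $F\setminus\{x,\infty\}$ have rotation number $0$.

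  \emph{Limit sets of the leaves.} This step is the argument by which Le Calvez shows that such foliations are gradient-like \cite{LC1,LC2}. Write $z\to z'$ if a positively transverse path joins $z$ to $z'$. This relation is transitive and open, and $z\to f(z)$ for all $z\notin F$. As $f$ preserves a finite area, there are points $y$ arbitrarily close to $f(z)$ having a positive iterate $f^n(y)$ arbitrarily close to $f^{-1}(z)$. Then $z\to y\to f^n(y)\to z$. So every $z\notin F$ lies on a positively transverse loop.

  The winding number function of such a loop is bounded. Along a leaf, it varies strictly at each crossing with the loop, in a direction which depends neither on the loop nor on the leaf. So a leaf crosses the loop finitely many times. It follows that no leaf is closed or accumulates on a point outside $F$. The $\alpha$- and $\omega$-limit sets of a leaf are therefore connected subsets of $F$. They are disjoint, because a transverse loop through a point of the leaf has different winding numbers around them.

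  \emph{A leaf issued from the end.} Parametrize the leaves by a continuous flow which fixes $F$ \cite{Wh}. Let $B$ be a closed disc around $\infty$ which contains no other point of $F$. Some half-leaf is contained in $B$. Indeed, take $z_k\to\infty$, and suppose that the forward half-leaf of each $z_k$ leaves $B$, first reaching $\partial B$ at $y_k$. The time from $z_k$ to $y_k$ tends to infinity, so the backward half-leaf of any limit point of $(y_k)$ stays in $B$.

  We thus get a leaf having $\{\infty\}$ as one of its limit sets. Choose $x$ in the other limit set. The winding numbers around $x$ of all positively transverse loops are then either all non-negative or all non-positive. So the same holds for the rotation numbers around $x$ of all the periodic points in $S\setminus\{x\}$.

  \emph{Conclusion.} By lemma~\ref{lem:action}, $J_x$ contains an interval $[0,\varrho]$ with $\varrho>0$. By theorem~\ref{thm:franks}, some periodic points in $S\setminus\{x\}$ have positive rotation numbers. So none has a negative one and, by theorem~\ref{thm:franks} again, $J_x$ contains no negative number.
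\end{proof}

\begin{proof}[End of proof of theorem~\ref{thm:B}]
  Let $x$ be given by proposition~\ref{prop:binding}, and let $P_E=P$ be its orbit. The fourth item follows from lemma~\ref{lem:action} and theorem~\ref{thm:franks}, the possible exception being the rotation number of the inner boundary. For the third item we average $\psi$ along the flow, in the spirit of Schwartzman~\cite{Sc}.

  \emph{Averaging.} For $T$ large, $\frac1T\int_0^T(V\psi)\circ\phi^\tau\,\ddd\tau>-\frac12$ on the whole compactified manifold. Otherwise, a limit of averages along long orbit segments would be an invariant probability measure for which $V\psi$ has a negative mean, and it would yield a negative element of $J_x$. Fix such a $T$, and put
  \[
    e=\frac1T\int_0^T\!\!\int_0^\tau(V\psi)\circ\phi^{\tau'}\,\ddd\tau'\,\ddd\tau .
  \]
  Then $V(\psi+e)=\frac1T\int_0^T(V\psi)\circ\phi^\tau\,\ddd\tau>-\frac12$. Near the end, $V\psi>0$, and both $e$ and $V\bigl(r(Z)\bigr)$ tend to $0$. Let $\chi$ be a cut-off function of $r(Z)$, of slope at most $1$, which passes from $1$ to $0$ far enough into the end. The map
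  \[
    \Theta=\Phi+\psi+\chi e:\ \Sig\setminus P\to\T
  \]
  satisfies
  \[
    V\Theta=1+(1-\chi)\,V\psi+\chi\,V(\psi+e)+e\,V\chi\ge\tfrac14 .
  \]

  \emph{The pages.} The field $V/V\Theta$ is complete on $\Sig\setminus P$, so $\Theta$ is a fibration. Its fibres are global sections, since $\ddd\Theta(X_H)\ge\frac14\inf\dot\Phi$. The class of $\ddd\Theta/2\pi$ is primitive in $H^1(\T^2\times\R;\Z)$. So each fibre is connected, with infinite cyclic fundamental group; being oriented by $\omega$, it is an open annulus. The return map preserves $\omega$, and the area is finite because $\ddd\Theta\wedge\omega=(V\Theta)\,\ddd\Phi\wedge\omega$ with $V\Theta$ bounded.

  \emph{The binding.} Near the end, the page $\{\Theta=c\}$ is the graph $\Phi=c-\arg Z$ over a collar of $\partial D$ in the $Z$-plane. Its closure in $\C^2$ is obtained by adding $K$, each point of which is reached once. On the torus $\{|v|=0\}$, the restriction of $\psi+e$ to a circle $\{\Phi=\mathrm{const}\}$ is the average of the maps $\psi\circ\phi^\tau$, $0\le\tau\le T$. These are orientation preserving circle diffeomorphisms, so $\partial\Theta/\partial(\arg v)>0$ there. Near $P$, each page is therefore a smooth graph giving $\arg v$ as a function of $(|v|,\Phi)$, and its closure is an embedded surface with boundary $P$. Thus $\Theta$ defines the required open book.
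\end{proof}

\section{The opposite-sign problem: failure of contact type}
\label{sec:opposite}

In this section $\gamma_1\gamma_2<0$. The periodic orbit which obstructs contact type will be found near an elliptic equilibrium in $1:-2$ resonance.

\begin{lemma}[The obstruction]
  \label{lem:obstruction}
  Let $D$ be bounded and simply connected, and let $E$ be a regular value. If $\Sig_E$ carries a periodic orbit of negative action which is contractible in $W=\{H\ge E\}$, then $\Sig_E$ is not of contact type.
\end{lemma}

\begin{proof}
  Since $g>0$ and $\gamma_1\gamma_2<0$, the function $-H$ is proper and bounded below on $C_2(D)$. It is strictly plurisubharmonic by a theorem of Flucher and Gustafsson \cite[theorem~2.12]{FW}. After a small perturbation, its critical points are non-degenerate and of index at most $2$ \cite{AF}. With real coefficients, it follows that $H_3(W)=0$ and $H_3(C_2(D),W)=0$. As $C_2(D)$ has the homotopy type of a circle, we also get $H_2(W)=0$. By Lefschetz duality,
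  \[
    H_2(W,\Sig_E)=0,\qquad H_1(W,\Sig_E)=0 .
  \]
  So the orbit is null-homologous in $\Sig_E$, and the component $\Sig'$ of $\Sig_E$ which contains it is the whole boundary of a component of $W$.

  Suppose that $\lambda$ is a primitive of $\omega$ on $\Sig'$ such that $\lambda(X_H)$ does not vanish. Since $\lambda-\lambda_0$ is closed and $\omega$ is exact, $\int_{\Sig'}\lambda\wedge\omega=\int_{\Sig'}\lambda_0\wedge\omega$. In other words, $\lambda(X_H)$ and $\lambda_0(X_H)=-\frac12\mathsf EH$ have the same mean for the Liouville measure of $\Sig'$. This mean is a positive multiple of the flux of $\mathsf E$ out of the component of $W$, so it is positive. Hence $\lambda(X_H)>0$. But the integral of $\lambda$ along the null-homologous orbit equals its action, which is negative.
\end{proof}

\begin{lemma}[The resonance]
  \label{lem:resonance}
  Let $H_t$ be a smooth family of Hamiltonians near $0\in\R^4$, in Darboux coordinates. Assume that $0$ is an elliptic equilibrium, with indefinite Hessian and frequencies $\nu_1(t)>\nu_2(t)>0$, and that $d=\nu_1/\nu_2-2$ changes sign at $t_*$. Assume also that, at $t_*$, the average of the cubic part of the Hamiltonian along the linearized flow is not identically zero.

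  Then, for $t$ close to $t_*$ on one side, the level $\{H_t=H_t(0)\}$ carries a non-degenerate periodic orbit of negative action, which shrinks to $0$ as $t\to t_*$.
\end{lemma}

\begin{proof}
  Diagonalize the quadratic part and remove the non-resonant cubic terms, uniformly for $t$ close to $t_*$. In symplectic polar coordinates $(I_j,\vartheta_j)$,
  \[
    H_t(0)-H_t=\varsigma\nu_2\bigl(L+d\,I_1+R\bigr)+O_4,\qquad L=2I_1-I_2,\qquad R=k\sqrt{I_1}\,I_2\cos\vartheta,
  \]
  where $\varsigma=\pm1$, $\vartheta=\vartheta_1+2\vartheta_2$, $k=k(t)$ is positive, and $O_4$ vanishes to order four. Write the Cartesian coordinates as $d$ times new ones. The level becomes
  \[
    L+d\,(I_1+R)+O(d^2)=0 .
  \]
  On $\{L=0\}\setminus\{0\}$, the flow of $L$ is a free circle action. The quotient has coordinates $(I_1,\vartheta)$, in which the perturbation is $I_1+2kI_1^{3/2}\cos\vartheta$. This function has a non-degenerate critical point at $\vartheta=\pi$, $\sqrt{I_1}=1/(3k)$, where $R=-2/(27k^2)$. By the averaging theorem of Reeb and Moser~\cite{Mo}, which here is the implicit function theorem for the return map, the corresponding circle continues into a non-degenerate periodic orbit of the level, for small $d\ne0$.

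  Go back to the unscaled normal coordinates. Let $\mathsf E'$ be their Euler field and $\lambda=\frac12\iota_{\mathsf E'}\omega$; the form $\lambda$ may be used to compute actions. Along the orbit, $L+dI_1=-R+O_4$, so that
  \[
    \lambda(X_{H_t})=-\tfrac12\mathsf E'H_t=\varsigma\nu_2\bigl(L+dI_1+\tfrac32R\bigr)+O_4
    =-\frac{\varsigma\nu_2\,d^3}{27k^2}+O(d^4).
  \]
  This is negative on the side of $t_*$ where $\varsigma d>0$.
\end{proof}

\begin{proposition}
  \label{prop:family}
  There is a smooth family of simply connected domains $D_t\subsetneq\C$, possibly unbounded, whose two-vortex Hamiltonians have an equilibrium satisfying the hypotheses of lemma~\ref{lem:resonance}.
\end{proposition}

\begin{proof}
  \emph{A flexible conformal map.} On the strip $\Pi=\{|\Imm\zeta|<\pi/2\}$, let
  \[
    \Lambda_0=-\tfrac12\log(1+e^{-2\zeta})+\log\frac{1+b}{1-b},\qquad b=\frac{w(w^2-2w-2)}4,\quad w=\tanh\frac\zeta2\in\D .
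  \]
  The first term is $\log G'$, where $G=\operatorname{arsinh}e^\zeta$ maps $\Pi$ conformally onto a half-strip. For $w=e^{i\phi}$ we have $16|b|^2=13+4\cos\phi-8\cos^2\phi<16$. So the imaginary part of the second term is bounded in modulus by a constant less than $\pi/2$. If $\Lambda$ is holomorphic and uniformly close to $\Lambda_0$ on $\Pi$, and if $\Psi'=e^\Lambda$, then the derivative of $\Psi\circ G^{-1}$ has positive real part on a convex domain. Hence $\Psi$ is injective.

  One computes $\Lambda_0'(0)=0$ and $\Lambda_0''(0)=-1$. As $s\to+\infty$, $\Lambda_0(s)$ has a finite limit and the derivatives of $\Lambda_0$ at $s$ tend to $0$. Add to $\Lambda_0$ a function
  \[
    p_1(\zeta-s)\,e^{-(\zeta-s)^2}+p_2(\zeta)\,e^{-\zeta^2},
  \]
  where $p_1,p_2$ are small real cubic polynomials. In this way, for $s$ large, we can prescribe real $3$-jets of $\Lambda$ at $s$ and at $0$, in a neighbourhood of those of $\Lambda_0$ whose size does not depend on $s$. The map $\Psi$ remains injective, and $\Lambda$ remains real on the real axis. We keep the values $\Lambda(s)$ and $\Lambda(0)$ equal to those of $\Lambda_0$.

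  \emph{The equilibrium.} Put the vortices at $\zeta_1=s+\xi_1+i\eta_1$ and $\zeta_2=\xi_2+i\eta_2$, and let $k_j=\gamma_j^2/2$. By \eqref{eq:transf}, up to a constant,
  \[
    H=\frac{\gamma_1\gamma_2}2\log\frac{\cosh(s+\xi_1-\xi_2)+\cos(\eta_1+\eta_2)}{\cosh(s+\xi_1-\xi_2)-\cos(\eta_1-\eta_2)}
    +\sum_jk_j\bigl(\log\cos\eta_j+\Ree\Lambda(\zeta_j)\bigr).
  \]
  We impose $k_1\Lambda'(s)=-k_2\Lambda'(0)=\gamma_1\gamma_2/\sinh s$, so that $\xi=\eta=0$ is an equilibrium. There, the Hessian of $-H$ splits into a block $A$ in the variables $\xi$ and a block $B$ in the variables $\eta$. With $\eps=\gamma_1\gamma_2\cosh s/\sinh^2s$,
  \[
    A_{jj}=-\eps-k_j\Lambda''(\zeta_j),\qquad B_{jj}=k_j-A_{jj},\qquad A_{12}=\eps,\qquad B_{12}=-\frac{\gamma_1\gamma_2}{\sinh^2s}=O(\eps^2).
  \]
  The linearized equations are $m_j\dot\xi_j=-(B\eta)_j$ and $m_j\dot\eta_j=(A\xi)_j$. Here $m_j=\gamma_j|\Psi'(\zeta_j)|^2$ has a finite non-zero limit as $s\to+\infty$.

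  For $t\in[\frac15,\frac6{25}]$, choose $\Lambda''(s)$ and $\Lambda''(0)$ so that
  \[
    A_{11}=\frac{1-t}{k_2}\,\eps^2,\qquad B_{22}=-t\,\frac{k_1m_2^2}{k_2^2m_1^2}\,\eps^2 .
  \]
  These conditions give $\Lambda''(s)=O(\eps)$ and $\Lambda''(0)=-1+O(\eps)$, so they are admissible for $s$ large. Both $\det A$ and $\det B$ are then negative, and the Hessian is indefinite.

  \emph{The frequencies.} Use the variables $\xi_1$, $\eta_1/\eps$, $v=k_2\xi_2/\eps$ and $\eta_2$, and multiply time by $\eps$. As $s\to+\infty$, the linearized system converges, uniformly in $t$, to a system equivalent to
  \[
    \begin{pmatrix}\xi_1\\ v\end{pmatrix}''=-\frac{k_1}{k_2m_1^2}\begin{pmatrix}1-t&1\\-t&-t\end{pmatrix}\begin{pmatrix}\xi_1\\ v\end{pmatrix}.
  \]
  The matrix has trace $1-2t$ and determinant $t^2$. So the limit system is elliptic, and its frequencies satisfy
  \[
    \frac{\nu_1}{\nu_2}+\frac{\nu_2}{\nu_1}=\frac{1-2t}t .
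  \]
  This quantity decreases from $3$ to $13/6$, thus passing the value $5/2$. For $s$ large and fixed, the equilibrium is therefore elliptic for all $t$, and the real analytic function $\nu_1/\nu_2-2$ changes sign at some $t_*$.

  \emph{The cubic term.} We are still free to add a small real number $a$ to $\Lambda'''(s)$. This changes neither the $2$-jet of $H$ nor that of $\omega$, and it adds $\frac16k_1a\,(\xi_1^3-3\xi_1\eta_1^2)$ to the cubic part of $H$. Both eigenvectors of the matrix above have a non-zero $\xi_1$-component. So, at $t_*$, the linearized system has a solution along which $\xi_1=\cos2\tau+\cos\tau$, in a suitable unit of time, and $\eta_1=O(\eps)$. The average of $\xi_1^3-3\xi_1\eta_1^2$ along it is $\frac34+O(\eps^2)\ne0$. Hence the averaged cubic part vanishes identically for at most one value of $a$. We choose another value, and set $D_t=\Psi(\Pi)$.
\end{proof}

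\begin{proof}[End of proof of theorem~\ref{thm:C}]
  For $t$ close to $t_*$, the equilibrium of proposition~\ref{prop:family} has a Morse chart of uniform size, that is, a ball $\mathcal B$ on which $H$ is the sum of its critical value $E_*$ and of a quadratic form. By lemma~\ref{lem:resonance}, we may fix $t$ so that $\Sig_{E_*}$ carries a non-degenerate periodic orbit of negative action, lying well inside $\mathcal B$. The equilibrium, its Morse chart and the orbit persist under perturbations of $H$ which are $C^\infty$-small near $\mathcal B$. The orbit also persists on the nearby levels.

  Let $D$ be the image of the disc $\{|w|<\varrho\}$ by a Riemann map $\D\to D_t$, with $\varrho<1$ close to $1$. It is a Jordan domain with real analytic boundary. By Carath\'eodory's convergence theorem, its Hamiltonian is such a perturbation, and so is that of any Jordan domain whose boundary curve is uniformly close to $\partial D$.

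  Consider one of these domains, and let $E_*$ now be the energy of its equilibrium. As $H$ is real analytic and proper, the values $E<E_*$ close enough to $E_*$ are regular. For these values, $\Sig_E$ carries a periodic orbit of negative action in $\mathcal B$. Since $E<E_*$, the set $\{H\ge E\}\cap\mathcal B$ is star-shaped in the Morse chart, so the orbit is contractible in $\{H\ge E\}$. Lemma~\ref{lem:obstruction} concludes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFFHK} P.~Albers, J.~W.~Fish, U.~Frauenfelder, H.~Hofer and O.~van Koert, Global surfaces of section in the planar restricted $3$-body problem, \emph{Arch. Ration. Mech. Anal.} 204 (2012).

\bibitem{AF} A.~Andreotti and T.~Frankel, The Lefschetz theorem on hyperplane sections, \emph{Ann. of Math.} 69 (1959).

\bibitem{BG} T.~Bartsch and B.~Gebhard, Global continua of periodic solutions of singular first-order Hamiltonian systems of $N$-vortex type, \emph{Math. Ann.} 369 (2017).

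\bibitem{BS} T.~Bartsch and M.~Sacchet, Periodic solutions with prescribed minimal period of vortex type problems in domains, \emph{Nonlinearity} 31 (2018).

\bibitem{BCL} F.~B\'eguin, S.~Crovisier and F.~Le Roux, Fixed point sets of isotopies on surfaces, \emph{J. Eur. Math. Soc.} 22 (2020); arXiv:1610.00686.

\bibitem{BB} F.~B\'eguin and Z.~Rezig Boubaker, Existence of orbits with non-zero torsion for certain types of surface diffeomorphisms, \emph{J. Math. Soc. Japan} 65 (2013).

\bibitem{BMW} L.~Brickman, T.~H.~MacGregor and D.~R.~Wilken, Convex hulls of some classical families of univalent functions, \emph{Trans. Amer. Math. Soc.} 156 (1971).

\bibitem{CF} L.~A.~Caffarelli and A.~Friedman, Convexity of solutions of semilinear elliptic equations, \emph{Duke Math. J.} 52 (1985).

\bibitem{CMP} G.~Contreras, L.~Macarini and G.~P.~Paternain, Periodic orbits for exact magnetic flows on surfaces, \emph{Int. Math. Res. Not.} (2004).

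\bibitem{Du} P.~L.~Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem{FW} J.~Fejoz and Q.~Wang, On the dynamics of two vortices in a domain, arXiv:2611.37638 (2026).

\bibitem{Fr} J.~Franks, Recurrence and fixed points of surface homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988).

\bibitem{GT} M.~Grossi and F.~Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, \emph{J. Funct. Anal.} 259 (2010).

\bibitem{Gu} B.~Gustafsson, On the convexity of a solution of Liouville's equation, \emph{Duke Math. J.} 60 (1990).

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, The dynamics on three-dimensional strictly convex energy surfaces, \emph{Ann. of Math.} 148 (1998).

\bibitem{HSW} U.~L.~Hryniewicz, P.~A.~S.~Salom\~ao and K.~Wysocki, Genus zero global surfaces of section for Reeb flows and a result of Birkhoff, \emph{J. Eur. Math. Soc.} 25 (2023).

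\bibitem{LC1} P.~Le Calvez, Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 102 (2005).

\bibitem{LC2} P.~Le Calvez, Periodic orbits of Hamiltonian homeomorphisms of surfaces, \emph{Duke Math. J.} 133 (2006).

\bibitem{LS} L.~Liu and P.~A.~S.~Salom\~ao, Birkhoff conjecture and finite energy foliations in Hill's lunar problem, arXiv:2606.12912 (2026).

\bibitem{Mo} J.~Moser, Regularization of Kepler's problem and the averaging method on a manifold, \emph{Comm. Pure Appl. Math.} 23 (1970).

\bibitem{Sc} S.~Schwartzman, Asymptotic cycles, \emph{Ann. of Math.} 66 (1957).

\bibitem{Wh} H.~Whitney, Regular families of curves, \emph{Ann. of Math.} 34 (1933).

\end{thebibliography}

\end{document}
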